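# A short proof of the flooding theorem for dynamic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clementi, Silvestri and Trevisan proved that flooding in an $(M,\alpha,\beta)$-stationary dynamic graph on $n$ nodes takes $O(MK^2\log^2 n)$ steps with high probability, where $K=\frac1{n\alpha}+\beta$. We prove their theorem with one second-moment computation for an auxiliary averaging process. The proof needs a weaker hypothesis and gives the stronger bound $O(MK\log n)$, which is optimal in general.

## 1. The theorem

A *dynamic graph* is a random sequence $E_0,E_1,\dots$ of edge sets on $[n]$, where $n\ge2$. It need not be Markovian. Flooding from a source $s$ is defined by
$$I_0=\{s\},\qquad I_t=I_{t-1}\cup\{j:\{i,j\}\in E_t\text{ for some }i\in I_{t-1}\}.$$
The *flooding time* $F$ is the first time $t$ such that $I_t=[n]$ for every source.

Fix an integer $M\ge1$ and reals $\alpha,\beta>0$. Let $\mathcal F_\tau$ be the $\sigma$-field generated by $E_0,\dots,E_{\tau M}$. When an epoch $\tau\ge1$ is fixed, we use the following notation.

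- $\mathbb E'$ is expectation conditional on $\mathcal F_{\tau-1}$.
- $e_{ij}$ is the indicator of $\{i,j\}\in E_{\tau M}$, and $p_{ij}=\mathbb E'[e_{ij}]$.
- $e_{iA}$ is the indicator that $i$ has an $E_{\tau M}$-neighbour in the set $A$.

The dynamic graph is *$(M,\alpha,\beta)$-stationary* [1] if, in every epoch, for all $i\ne j$ and all $A\subseteq[n]\setminus\{i,j\}$,
$$p_{ij}\ge\alpha, \tag{D}$$
$$\mathbb E'[e_{iA}\,e_{jA}]\le\beta\,\mathbb E'[e_{iA}]\,\mathbb E'[e_{jA}]. \tag{I}$$
Throughout, we write
$$K=\frac1{n\alpha}+\beta .$$

### Previous results

**Theorem (Clementi, Silvestri and Trevisan [1, Theorem 1]).** *In an $(M,\alpha,\beta)$-stationary dynamic graph, $F=O(MK^2\log^2n)$ with probability at least $1-1/n$.*

Their proof consists of six lemmas [1, Lemmas 9–14]. Two applications of the Paley–Zygmund inequality give expansion in one snapshot. Stochastic domination and a Chernoff bound turn this into expansion over many epochs. A spreading phase and a saturation phase are then analysed separately. The authors suggest that the factor $K^2$ can be improved under mild assumptions [1, Section 5].

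I know of no simpler proof and no better bound in this generality. Sharper results exist for more structured processes, such as independent two-state Markovian edges [2] and homogeneous rumor spreading with small covariances [3].

### What is new

We need (I) only when $A$ is a single node. In that case it says
$$\mathbb E'[e_{ij}\,e_{ik}]\le\beta\,p_{ij}\,p_{ik}\qquad\text{for all distinct }i,j,k. \tag{I$_1$}$$

**Theorem 1.** *Suppose that (D) and (I$_1$) hold in every epoch. Then $K\ge\frac12$, and for every integer $\tau\ge0$,*
$$\mathbb P(F>\tau M)\le n^3e^{-\tau/(2K)}.$$
*In particular, $F\le M\lceil 8K\ln n\rceil$ with probability at least $1-1/n$.*

Since $K\ge\frac12$, this contains the theorem of [1] for all values of the parameters, and improves it by a factor of order $K\log n$.

Section 2 is the entire proof. It uses no expansion estimates, Chernoff bounds, phases or cited results. Sections 3 and 4 are supplements. They show that the bound is optimal, and they shorten and strengthen the application in [1] to independently moving nodes.

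### Credit for the method

Mean-square contraction is the standard way to analyse randomized averaging; see Boyd, Ghosh, Prabhakar and Shah [4]. Jakovetić, Xavier and Moura [5] apply it to correlated links, and observe that the update matrices need not be stochastic. Guo and Sun [6] derive rumor-spreading bounds from an averaging process. Weighting by inverse probabilities is the device of Horvitz and Thompson [7]. The observation made here is that, with these weights, (D) and (I$_1$) give exactly the moment bound that contraction requires.

## 2. Proof of Theorem 1

Fix a source $s$. We place numbers on the nodes so that every uninformed node holds $-1$, and then show that the expected sum of their squares decays geometrically.

**The process.** In each epoch, put $w_{ij}=e_{ij}/p_{ij}$ for $i\ne j$, and $w_{ii}=0$. Let $x^0\in\mathbb R^n$ have entry $n-1$ at $s$ and $-1$ elsewhere. In epoch $\tau$, writing $x=x^{\tau-1}$, set
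$$x^\tau=x-\frac{y}{2nK},\qquad\text{where}\quad y_i=\sum_j w_{ij}(x_i-x_j).$$
The vector $x^\tau$ is $\mathcal F_\tau$-measurable. Since $w$ is symmetric, $\sum_i y_i=0$, so the entries of $x^\tau$ always sum to $0$. Moreover,
$$i\notin I_{\tau M}\quad\Longrightarrow\quad x_i^\tau=-1. \tag{1}$$
This is clear for $\tau=0$. If $\tau\ge1$ and $i\notin I_{\tau M}$, then neither $i$ nor any of its $E_{\tau M}$-neighbours lies in $I_{(\tau-1)M}$. By induction they all hold $-1$ in $x$, so $y_i=0$ and (1) follows.

**One epoch.** Let $d_i=\sum_k w_{ik}$. For $i\neq j$ we have $\mathbb E'[w_{ij}]=1$, and (D) and (I$_1$) give
$$\mathbb E'[d_i\,w_{ij}]=\frac1{p_{ij}}+\sum_{k\ne i,j}\frac{\mathbb E'[e_{ij}e_{ik}]}{p_{ij}p_{ik}}\le\frac1\alpha+n\beta=nK .$$
By Cauchy–Schwarz, $y_i^2\le d_i\sum_jw_{ij}(x_i-x_j)^2$. Using $\sum_j x_j=0$, we get
$$\mathbb E'[y_i]=\sum_j(x_i-x_j)=nx_i,\qquad
\mathbb E'\|y\|^2\le nK\sum_{i,j}(x_i-x_j)^2=2n^2K\|x\|^2 .$$
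Therefore
$$\mathbb E'\|x^\tau\|^2=\|x\|^2-\frac{\langle x,\mathbb E'y\rangle}{nK}+\frac{\mathbb E'\|y\|^2}{4n^2K^2}\le\Big(1-\frac1{2K}\Big)\|x\|^2. \tag{2}$$

**Conclusion.** Since $\|x^0\|^2=n(n-1)>0$, inequality (2) for $\tau=1$ forces $K\ge\frac12$. By (1), if $I_{\tau M}\ne[n]$ then $\|x^\tau\|^2\ge1$. Iterating (2),
$$\mathbb P\big(I_{\tau M}\ne[n]\big)\le\mathbb E\|x^\tau\|^2\le n(n-1)\Big(1-\frac1{2K}\Big)^\tau\le n^2e^{-\tau/(2K)}.$$
A union bound over the $n$ sources completes the proof. ∎

**Remarks.**

1. When $d_i>2nK$, the update at $i$ overshoots and is not a convex combination. Neither (1) nor (2) is affected. This is why nodes of large degree need no separate treatment.
2. The proof works unchanged for any filtration $(\mathcal F_\tau)$ such that $E_0,\dots,E_{\tau M}$ are $\mathcal F_\tau$-measurable, provided (D) and (I$_1$) hold with respect to it.

## 3. The bound is optimal

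**Proposition 2.** *Let $n\ge2$, $M\ge1$, $1\le\beta\le1/\alpha$ and $K\ge4$. There is an $(M,\alpha,\beta)$-stationary dynamic graph with*
$$\mathbb P\big(F>\tfrac18MK\log_2n\big)\ge n^{-1/2}.$$

Thus, throughout this range, any bound that holds with probability $1-1/n$ must be $\Omega(MK\log n)$, even under the full hypothesis (I).

*Proof.* Let $E_t$ be empty unless $t$ is a positive multiple of $M$. At those times, independently, let $E_t$ be an Erdős–Rényi graph $G(n,\alpha\beta)$ with probability $1/\beta$, and empty otherwise.

Then $p_{ij}=\alpha$. For distinct $i,j\notin A$, put $r=1-(1-\alpha\beta)^{|A|}$. We have $\mathbb E'[e_{iA}]=\mathbb E'[e_{jA}]=r/\beta$ and $\mathbb E'[e_{iA}e_{jA}]=r^2/\beta$. So (D) and (I) hold.

In each epoch, node $1$ has a neighbour with probability $z\le\min(n\alpha,1/\beta)\le2/K\le\frac12$. In this range, $1-z\ge4^{-z}$. Hence node $1$ stays isolated for the first $\tau=\lfloor\frac18K\log_2n\rfloor$ epochs with probability at least $4^{-2\tau/K}\ge n^{-1/2}$. On that event, $F\ge(\tau+1)M>\frac18MK\log_2 n$. ∎

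## 4. Independently moving nodes

In a *node-Markovian evolving graph* [1, Section 4], the nodes run independent copies of a finite Markov chain with stationary distribution $\pi$. Two nodes in states $u$ and $v$ are adjacent when $C(u,v)=1$, where $C$ is a fixed symmetric $\{0,1\}$-valued function. Put
$$q(u)=\sum_v\pi(v)C(u,v),\qquad P=\sum_u\pi(u)q(u),\qquad P_2=\sum_u\pi(u)q(u)^2 .$$
Let $T_{\rm mix}\ge1$ be a time after which the chain is within total variation distance $1/4$ of $\pi$ from every starting state. We use the standard fact that after $\ell\,T_{\rm mix}$ steps this distance is at most $2^{-\ell}$ [8, Section 4.5].

Assuming $P_2\le\eta P^2$ and $P\ge n^{-O(1)}$, Theorem 3 of [1] bounds the flooding time by
$$O\Big(T_{\rm mix}\big(\tfrac1{nP}+\eta\big)^2\log^3n\Big).$$
The main work there is to verify (I) for large sets $A$ [1, Lemma 15]. Theorem 1 makes that step unnecessary.

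**Corollary 3.** *If $P>0$ and $P_2\le\eta P^2$ with $\eta\ge1$, then with probability at least $1-1/n$,*
$$F=O\Big(T_{\rm mix}\,\log(2\eta)\,\big(\tfrac1{nP}+\eta\big)\log n\Big).$$

Since $P_2\le P$, we may always replace $\eta$ by $\min(\eta,1/P)$. The factor $\log(2\eta)$ is then $O(\log n)$ whenever $P\ge n^{-O(1)}$, so Corollary 3 contains Theorem 3 of [1].

*Proof.* Take $M=T_{\rm mix}\lceil\log_2(16\eta)\rceil$. We use extra coins to delete some edges at the times $\tau M$, which can only slow flooding. Let $\mathcal F_\tau$ record all states and coins up to time $\tau M$.

Given $\mathcal F_{\tau-1}$, the states at time $\tau M$ are independent, and their laws $\nu_i$ are within distance $1/(16\eta)$ of $\pi$. Put $\mu_i=\min(\nu_i,\pi)$ and $\delta_i=\pi-\mu_i$. Then $0\le\delta_i\le\pi$ and $\sum_u\delta_i(u)\le1/(16\eta)$. By Cauchy–Schwarz,
$$\sum_u\delta_i(u)q(u)\le\sqrt{\frac{P_2}{16\eta}}\le\frac P4 .$$

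Independently for each $i$, declare node $i$ in state $u$ *awake* with probability $\mu_i(u)/\nu_i(u)$. Keep only the edges between awake nodes. Since
$$\mu_i(u)\mu_j(v)\ge\pi(u)\pi(v)-\delta_i(u)\pi(v)-\pi(u)\delta_j(v),$$
the remaining graph satisfies
$$p_{ij}=\sum_{u,v}\mu_i(u)\mu_j(v)C(u,v)\ge P-\frac P4-\frac P4=\frac P2 .$$
Since every $\mu_i$ is at most $\pi$, it also satisfies, for distinct $i,j,k$,
$$\mathbb E'[e_{ij}e_{ik}]\le P_2\le\eta P^2\le4\eta\,p_{ij}p_{ik}.$$
Now apply Theorem 1 and Remark 2 with $\alpha=P/2$ and $\beta=4\eta$. ∎
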